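\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\vf}{\varphi}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}

\title{The mean-field limit of adaptive networks with signed, reciprocal and square-summable weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

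\begin{document}
\maketitle

\begin{abstract}
We prove a mean-field limit for diffusions on adaptive networks without the usual bound on the absolute row sums of the weights. Only means and second moments have to be summable, so signed weights of size $k^{-1/2}$ on an arbitrary graph of degree $k$ are allowed. The two weights on an edge may be correlated, the plasticity rule may be nonlinear, and no regularity in the states is needed. In the limit each particle moves in a self-consistent Gaussian field and feels a retarded reaction of its neighbours to its own past. On every finite time interval we bound the relative entropy between the system and independent limit particles by the Lindeberg functional of the weights. The bound is of optimal order.
\end{abstract}

\begin{center}
{\bf AMS subject classification:} 60K35, 82C44, 82C22, 35Q70, 60H10
\end{center}

\noindent{\bf Keywords:} mean-field limit, adaptive weights, non-exchangeable systems, extended graphons, dynamical mean-field theory, Onsager reaction, relative entropy

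\section{Introduction and main result}

We look for the large-population limit of an adaptive network whose weights have both signs and are too large to be absolutely summable. The mean-field theory of non-exchangeable systems is built on the condition
\begin{equation}\label{l1}
\max_i\sum_j|w_{ij}|+\max_j\sum_i|w_{ij}|\le M .
\end{equation}
Under \eqref{l1}, and for individually small weights, Jabin, Poyato and Soler \cite{JPS} obtained the limit on arbitrary static graphs in terms of extended graphons. Ryszewska \cite{R} extended their theory to sparse adaptive networks with one multiplicative rule, and left more general frameworks for future work. An affine rule was treated in \cite{GKX}. Wider classes of rules are understood for weights of order $1/N$, see \cite{Ayi,CP,CD,FZ,Throm,Zhou}. In all these works the force on a particle obeys a law of large numbers.

Many networks studied in neuroscience and statistical physics are in a different regime. A node has $k$ connections of random sign and size $k^{-1/2}$, so the sums in \eqref{l1} grow like $\sqrt k$ and the force stays random. Examples are spin glasses \cite{SZ}, Daido's oscillator glass \cite{Daido,PRE,SR}, and recurrent networks with Hebbian plasticity \cite{CA}. Their limits are computed formally by dynamical mean-field theory. The computation changes when $w_{ij}$ and $w_{ji}$ are correlated, because a particle then receives back an echo of its own motion. This case is natural for adaptive networks, since plasticity can correlate two weights that were independent at first.

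The rigorous theory in this regime starts with Ben Arous and Guionnet \cite{BG1,BG2}. They treat static Gaussian weights on the complete graph, including symmetric ones, and a force that depends only on the state of the neighbour. For universality and rates in such models see \cite{AH,DG,DLZ,Touboul}. Sparse and correlated matrices are treated in \cite{GHN}, for a fixed number of steps of a message passing algorithm. The closest result for forces depending on both states is due to Cabana and Touboul \cite{CT}. It concerns noisy dynamics on the complete graph with static, independent Gaussian weights, and a short time interval. We know of no limit theorem for reciprocal weights with such forces, even for the noisy oscillator glass without plasticity.

On an arbitrary interval $[0,T]$ we consider the system
\begin{equation}\label{part}
\begin{array}{ll}
(i) & dX_i=\Big[b_t(X_i)+\displaystyle\sum_{j\ne i}K\big(y_{ij}(t),X_i(t),X_j(t)\big)\,a_{ij}\Big]dt+dB_i,\\[4mm]
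(ii) & \partial_ty_{ij}(t)=\Gamma\big(y_{ij}(t),y_{ji}(t),X_i(t),X_j(t)\big),\\[1mm]
(iii) & X_i(0)=X_i^0,\qquad y_{ij}(0)=y_{ij}^0,
\end{array}
\end{equation}
for $i,j=1,\dots,N$. Here $X_i\in\R^d$, the $B_i$ are Brownian motions, $a_{ij}\in\R^q$ are random couplings, $y_{ij}\in\R^{r}$ are adaptive edge variables, and $K$ takes values in $\R^{d\times q}$. In the simplest case $K(y,x,x')=yK_0(x,x')$, and the weights are $w_{ij}(t)=a_{ij}y_{ij}(t)$.

We identify the limit of \eqref{part} and prove a sharp quantitative estimate. The proof uses the relative entropy method, in the spirit of \cite{JW} and, for networks, \cite{LYZ}. As in \cite{BG1,BG2} we average over the couplings. The drift is then the conditional mean of the force given the trajectories. The main new point is how to control this conditional mean without computing it. We resample one edge at a time, a device borrowed from Stein's method \cite{Chat}. This shows that the conditional means approximately solve a linear system $(\mathrm{Id}+\mathcal A)\hat H=\text{source}$, whatever the laws of the couplings and the plasticity rule. The operator $\mathcal A$ contains the reciprocal terms and is not small, but it is nonnegative. For this reason no restriction on time or on the strength of the interaction appears.

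The method needs noise in the directions in which the forces act. Hence our theorem does not contain the deterministic results of \cite{JPS,R}, and we leave the noiseless reciprocal problem open.

Section 2 proves propagation of independence. In Section 3 we solve the limiting equation on extended graphons and prove Theorem \ref{main}. Three proofs are deferred to the Appendix in Section 4.

\medskip
We now state the assumptions. Let $\cC=C([0,T];\R^d)$. A Borel function of time and of one or two paths is \emph{nonanticipative} if its value at time $t$ depends only on the paths on $[0,t]$. Suppose that $K$ and $\Gamma$ are bounded and Borel, and that $\Gamma$ is Lipschitz in its first two arguments. Solving \eqref{part}$_{(ii)}$ along given paths, we can write the system as
\begin{equation}\label{sys}
dX_i=\big[b_t(X_i)+H_i(t)\big]dt+dB_i,\qquad H_i(t)=\sum_{j\neq i}\Phi_t(e_{ij},X_i,X_j)\,a_{ij},
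\end{equation}
with marks $e_{ij}=(y^0_{ij},y^0_{ji})$. We use only the form \eqref{sys}. The marks lie in a Polish space $E$ with a continuous involution $e\mapsto\check e$, and $e_{ji}=\check e_{ij}$.
\begin{enumerate}[({A}1)]
\item $\Phi$ is bounded, Borel and nonanticipative. The drift $b$ is nonanticipative and Lipschitz on $\cC$ uniformly in $t$, and $b_t(0)$ is bounded.
\item The initial states $X_i^0\sim\lambda_i$, the noises $B_i$ and the dyads $\sd_{ij}=(a_{ij},a_{ji},e_{ij})$, $i<j$, are independent. The joint law within each dyad is arbitrary.
\item With $\rho_{ij}^2=|a_{ij}|^2+|a_{ji}|^2$ and $\beta_{ij}=\E\big|\E[a_{ij}|e_{ij}]\big|+\E\big|\E[a_{ji}|e_{ij}]\big|$ we have
\[
\max_i\sum_{j\ne i}\big(\beta_{ij}+\E\rho_{ij}^2\big)\le M .
\]
\end{enumerate}
Given the dyads, \eqref{sys} has a weak solution, unique in law, by Girsanov's theorem. The error will be measured by
\begin{equation}\label{D}
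\cD=\sum_{i\ne j}\Big(\beta_{ij}^2+\E\min\{\rho_{ij}^2,\rho_{ij}^4\}\Big).
\end{equation}
For centered couplings, $\cD=o(N)$ is Lindeberg's condition averaged over the rows.

To describe the limit, let $\Omega=E\times\{(u,u')\in\R^{2q}:|u|^2+|u'|^2=1\}$. For $\omega=(e,u,u')\in\Omega$ put
\[
\check\omega=(\check e,u',u),\qquad \vf_t(\omega,\gamma,x)=\Phi_t(e,\gamma,x)\,u,\qquad \gamma,x\in\cC .
\]

\begin{defi}\label{graphon}
An \emph{extended graphon} on a standard Borel space $\Xi$ of labels is a Borel family $(\lambda_\xi,m_\xi,\nu_\xi)_{\xi\in\Xi}$. Here $\lambda_\xi$ is a probability measure on $\R^d$, $m_\xi$ is an $\R^q$-valued measure on $E\times\Xi$, $\nu_\xi$ is a positive measure on $\Omega\times\Xi$, and $|m_\xi|(E\times\Xi)+\nu_\xi(\Omega\times\Xi)\le M$.
\end{defi}

The network itself defines an extended graphon on $\{1,\dots,N\}$. We set $m_i=\sum_{j\ne i}m_{ij}\otimes\delta_j$ and $\nu_i=\sum_{j\ne i}\nu_{ij}\otimes\delta_j$, where
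\begin{equation}\label{netgr}
m_{ij}(A)=\E[a_{ij};\,e_{ij}\in A],\qquad
\nu_{ij}(A)=\E\big[\rho_{ij}^2;\,(e_{ij},a_{ij}/\rho_{ij},a_{ji}/\rho_{ij})\in A\big].
\end{equation}
Note that $\nu_{ji}$ is the image of $\nu_{ij}$ under $\omega\mapsto\check\omega$.

The unknown of the limiting equation is a Borel family $(Q_\xi)_{\xi\in\Xi}$. Each $Q_\xi$ is the law of a pair $(X,B)$, where $B$ is a Brownian motion in the filtration of the pair. We denote by $P_\xi$ the law of $X$, and by $\E_{\xi'}$ the expectation over $(X',B')\sim Q_{\xi'}$. The equation is
\begin{equation}\label{mf}
dX=\big[b_t(X)+V_{\xi,t}(X)+O_{\xi,t}(X)+G_{\xi,t}(X)\big]dt+dB,\qquad X(0)\sim\lambda_\xi,\qquad \Law(X,B)=Q_\xi ,
\end{equation}
where
\begin{align}
V_{\xi,t}(\gamma)&=\int\E_{\xi'}\big[\Phi_t(e,\gamma,X')\big]\,m_\xi(de,d\xi'),\label{V}\\
O_{\xi,t}(\gamma)&=\int\E_{\xi'}\Big[\vf_t(\omega,\gamma,X')\int_0^t\vf_s(\check\omega,X',\gamma)\cdot dB'_s\Big]\,\nu_\xi(d\omega,d\xi'),\label{O}
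\end{align}
and $G_\xi$ is a centered Gaussian field, independent of $(X(0),B)$, with covariance
\begin{equation}\label{G}
\E\big[G_{\xi,t}(\gamma)\otimes G_{\xi,s}(\tilde\gamma)\big]=\int\E_{\xi'}\big[\vf_t(\omega,\gamma,X')\otimes\vf_s(\omega,\tilde\gamma,X')\big]\,\nu_\xi(d\omega,d\xi').
\end{equation}
The stochastic equation in \eqref{mf} is solved by Girsanov's transformation, as specified in Section 2. The term $V$ is the Vlasov force. The term $O$ is the Onsager reaction. The expectation in \eqref{O} is the linear response of the neighbour's force to the force that the path $\gamma$ exerts on that neighbour.

We also want the limit of the weighted empirical measure, which is the object studied in \cite{R}. For a bounded Borel $\Psi:E\times\cC^2\to\R^{1\times q}$ put $\psi(\omega,\gamma,x)=\Psi(e,\gamma,x)u$ and
\begin{equation}\label{S}
\begin{split}
\sS_\xi(\Psi)={}&\int\E\big[\Psi(e,X,X')\big]m_\xi(de,d\xi')\\
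&+\int\E\Big[\psi(\omega,X,X')\int_0^T\big(\vf_s(\omega,X,X')\cdot dB_s+\vf_s(\check\omega,X',X)\cdot dB'_s\big)\Big]\nu_\xi(d\omega,d\xi'),
\end{split}
\end{equation}
where $(X,B)\sim Q_\xi$ and $(X',B')\sim Q_{\xi'}$ are independent. Below, $\Ent$ denotes relative entropy. The constants $C,c>0$ depend only on $T,M,d,q$ and $\|\Phi\|_\infty$.

\begin{theo}\label{main}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}[\rm(a)]
\item On every extended graphon, equation \eqref{mf} has exactly one solution.
\item Let $(Q_i)_{i\le N}$ be the solution on the extended graphon \eqref{netgr} of the network. Then, on the path space $\cC^N$,
\begin{equation}\label{mainent}
\Ent\big(\Law(X_1,\dots,X_N)\,\big|\,P_1\otimes\dots\otimes P_N\big)\le C\,\cD .
\end{equation}
\item For all Borel $f$ and $\Psi$ bounded by $1$,
\[
\E\Big|\frac1N\sum_i\Big(f(X_i)-\int f\,dP_i\Big)\Big|^2
+\E\Big|\frac1N\sum_{i\ne j}\Psi(e_{ij},X_i,X_j)a_{ij}-\frac1N\sum_i\sS_i(\Psi)\Big|^2\le C\,\frac{1+\cD}{N}.
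\]
\item Suppose that $E$ is compact and each $\Phi_t$ is continuous. Take any sequence of networks with $N\to\infty$, a common bound $M$, initial laws in a weakly compact set $\cL$, and $\cD=o(N)$. Then there are an extended graphon on a compact space $\Xi$, a probability measure $\pi$ on $\Xi$, and a subsequence along which, in $L^2$,
\[
\frac1N\sum_if(X_i)\to\iint f\,dP_\xi\,\pi(d\xi),\qquad
\frac1N\sum_{i\ne j}\Psi(e_{ij},X_i,X_j)a_{ij}\to\int\sS_\xi(\Psi)\,\pi(d\xi)
\]
for all bounded continuous $f$ and $\Psi$.
\end{enumerate}
\end{theo}

The law in (b) is averaged over the dyads. The limits in (d) are deterministic, so they describe typical realizations of the network. Proposition \ref{sharp} below shows that \eqref{mainent} has the optimal order and that the condition $\cD=o(N)$ cannot be weakened.

\begin{remark}[The adaptive oscillator glass]
Take any $k$-regular graph on $N$ vertices. Put i.i.d.\ exchangeable pairs $(J_{ij},J_{ji})$ on its edges, centered, with variance $g^2$ and correlation $\kappa\in[-1,1]$. Consider
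\[
d\theta_i=\Big[\omega_i+\frac1{\sqrt k}\sum_{j\sim i}J_{ij}\,y_{ij}\sin(\theta_j-\theta_i)\Big]dt+dB_i,\qquad
\partial_ty_{ij}=\Gamma(y_{ij},\theta_i,\theta_j),\quad y_{ij}(0)=1,
\]
with i.i.d.\ frequencies and initial phases. The frequency can be stored as the initial value of an extra coordinate. Let $y_t(\gamma,x)$ be the edge variable driven by the paths $\gamma,x$, and let $f_t(\gamma,x)=y_t(\gamma,x)\sin(x_t-\gamma_t)$. All $P_i$ are equal to one law $P$, for which $V=0$ and
\[
\E\big[G_t(\gamma)G_s(\tilde\gamma)\big]=g^2\,\E\big[f_t(\gamma,\theta')f_s(\tilde\gamma,\theta')\big],\qquad
O_t(\gamma)=\kappa g^2\,\E\Big[f_t(\gamma,\theta')\int_0^tf_s(\theta',\gamma)\,dB'_s\Big].
\]
The law $P$ does not depend on the graph, and it depends on the couplings only through $g$ and $\kappa$. The entropy per particle tends to zero whenever $k\to\infty$, however slowly. If $\E J_{ij}^4<\infty$, it is $O(1/k)$. On the complete graph the total entropy is then bounded, so $n$ trajectories are within $O(\sqrt{n/N})$ of $P^{\otimes n}$ in total variation.
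\end{remark}

\begin{remark}[Further models]
The noisy version of the Hebbian network of \cite{CA} corresponds to $a_{ij}=(J_{ij}/\sqrt N,1/N)$. The rule $\partial_tw_{ij}=\alpha(X_i,X_j)(w_{ji}-w_{ij})$, with $\alpha$ bounded, builds up reciprocity in time. It corresponds to $a_{ij}=(w_{ij}^0,w_{ji}^0)$ and $w_{ij}(t)=y_{ij}(t)\cdot a_{ij}$. In both cases $y$ stays bounded on $[0,T]$, so $K$ and $\Gamma$ may be cut off. Parts (a)--(c) allow threshold rules, as well as noise on the edges, which can be put into the marks. Second-order models with noise in the velocity are covered through path dependence. Any positive noise intensity reduces to \eqref{part} by scaling.

For deterministic weights satisfying \eqref{l1} we have $\cD\le C\sum_{i,j}w_{ij}^2$. This is $o(N)$ if $N^{-1}\sum_i\max_j|w_{ij}|\to0$, the smallness condition of \cite{R}. In that case $G$ and $O$ disappear in the limit.
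\end{remark}

\section{Propagation of independence}

This section proves estimate \eqref{mainent}. For $\gamma\in\cC$ set $W_t=\gamma_t-\gamma_0-\int_0^tb_s(\gamma)ds$. By (A1), $\gamma$ is a continuous nonanticipative function of $(\gamma_0,W)$. Let $\W_\lambda$ be the law under which $\gamma_0\sim\lambda$ and $W$ is an independent Brownian motion. We write $\cF_t$ for the $\sigma$-field generated by the trajectories up to time $t$, and $\Ent_t$ for relative entropy on $\cF_t$. Stochastic integrals depending on a parameter are taken in jointly measurable versions \cite{SY}.

Let $\|f\|_{*,\mu}=\inf\{a>0:\int e^{|f|^2/a^2}d\mu\le2\}$ be the sub-Gaussian norm. We use the Donsker--Varadhan inequality and its consequence \cite{BoG}, which contains Pinsker's inequality:
\begin{equation}\label{DV}
\int f\,d\mu'\le\Ent(\mu'|\mu)+\log\int e^fd\mu,\qquad
\Big|\int f\,d(\mu'-\mu)\Big|\le C\|f\|_{*,\mu}\Ent(\mu'|\mu)^{1/2}.
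\end{equation}
We also use the innovation theorem \cite[Section 7.4]{LS} in the following form. Suppose that a law $P$ arises from $\W_\lambda$ by a Girsanov transformation with a square-integrable drift $H$, which may depend on additional randomness. Then $dP/d\W_\lambda$ is the stochastic exponential of $\int\hat H\cdot dW$, where $\hat H(t)=\E[H(t)|\cF_t]$ is the filtered drift. Moreover, $W-\int\hat H\,dt$ is a Brownian motion under $P$. Consequently, for two such laws with filtered drifts $\hat H,\tilde H$,
\begin{equation}\label{innov}
\Ent_t(P|\tilde P)=\frac12\int_0^t\E_P|\hat H(s)-\tilde H(s)|^2ds
\end{equation}
whenever the right-hand side is finite.

We begin with an auxiliary problem for one particle. Its data are an initial law $\lambda$, a nonanticipative $U$ with $|U|\le C$, and a positive measure $\bn$ on $\Omega\times\cC$ of mass $|\bn|\le M$. For $\alpha=(\omega,x)$ write $\vf^\alpha_t(\gamma)=\vf_t(\omega,\gamma,x)$. Represent $\bn$ as the image of $|\bn|\,dv$ under a Borel map $v\mapsto\alpha(v)$ on $[0,1]$. Let $Z$ be a white noise on $[0,1]$, and put
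\begin{equation}\label{field}
G_t(\gamma)=|\bn|^{1/2}\int_0^1\vf_t^{\alpha(v)}(\gamma)\,Z(dv),\qquad H(t)=U_t(X)+G_t(X).
\end{equation}
Expanding in a fixed orthonormal basis of $L^2(0,1)$ gives a jointly measurable nonanticipative version of $G$. Start from independent $Z$ and $X\sim\W_\lambda$, and change the measure by
\[
\cE_t=\exp\Big(\int_0^tH\cdot dW-\frac12\int_0^t|H|^2ds\Big).
\]
Under the new measure $B=W-\int H\,ds$ is a Brownian motion, independent of $(Z,X(0))$, and $dX=[b_t(X)+H(t)]dt+dB$. Let $Q$ be the law of $(X,B)$ and $P$ the law of $X$. Equation \eqref{mf} means that $Q_\xi$ is obtained in this way from
\begin{equation}\label{data}
\lambda=\lambda_\xi,\qquad U=V_\xi+O_\xi,\qquad \bn(d\omega,dx)=\int_\Xi\nu_\xi(d\omega,d\xi')P_{\xi'}(dx).
\end{equation}
These data are admissible, since $|V|\le M\|\Phi\|_\infty$ and $|O|\le M\|\Phi\|_\infty^2\sqrt T$.

For $s\le t$ and a bounded nonanticipative $g$ we define two functions of the path,
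\[
\bar H^t(s)=\E[H(s)|\cF_t],\qquad I^t[g]=\int_0^tg_u\cdot\big(dW_u-\bar H^t(u)du\big).
\]

\begin{lemma}\label{one}
The process $\cE$ is a martingale. The law $Q$ depends only on $(\lambda,U,\bn)$, and it is Borel in any parameter on which these data depend in a Borel way. For $s\le t\le T$,
\begin{gather}
I^t[g]=\E\Big[\int_0^tg_u\cdot dB_u\,\Big|\,\cF_t\Big],\qquad \|I^t[g]\|_{*,P}\le C\|g\|_\infty,\label{subg}\\
\bar H^t(s)=U_s+\int\vf_s^\alpha\,I^t[\vf^\alpha]\,\bn(d\alpha).\label{filter}
\end{gather}
Furthermore, $H(s)$ has sub-Gaussian norm at most $C$, and
\begin{equation}\label{apriori}
|\bar H^t(s)|\le C+C\int\Big|\int_0^t\vf^\alpha_u\cdot dW_u\Big|\,\bn(d\alpha).
\end{equation}
\end{lemma}

The proof is in the Appendix. The result of this section is the following.

\begin{theo}\label{indep}
Assume {\rm(A1)--(A3)}, and let $(Q_i)_{i\le N}$ be a solution of \eqref{mf} on the extended graphon \eqref{netgr}. Then \eqref{mainent} holds.
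\end{theo}

We need two lemmas. The first is an approximate analogue of \eqref{filter} for the network. Here $\cF_t$ is generated by all $N$ trajectories. Fix $t$, and set
\[
\hat H_i^t(s)=\E[H_i(s)|\cF_t],\qquad
\hat I_{ij}(\omega)=\int_0^t\vf_u(\omega,X_i,X_j)\cdot\big(dW_i(u)-\hat H^t_i(u)du\big).
\]
Thus $\hat I_{ij}(\omega)$ is the conditional expectation of $\int_0^t\vf_u(\omega,X_i,X_j)\cdot dB_i$ given $\cF_t$.

\begin{lemma}\label{resample}
For $s\le t$,
\begin{equation}\label{netfilter}
\hat H_i^t(s)=\sum_{j\ne i}\Big(\int\Phi_s(e,X_i,X_j)\,m_{ij}(de)+\int\vf_s(\omega,X_i,X_j)\big[\hat I_{ij}(\omega)+\hat I_{ji}(\check\omega)\big]\nu_{ij}(d\omega)\Big)+r_i(s),
\end{equation}
where $\sum_i\E|r_i(s)|^2\le C\cD$.
\end{lemma}

\begin{proof}
Fix $i\ne j$. Let $F_{ij}(u)=\Phi_u(e_{ij},X_i,X_j)a_{ij}$, and define $F_{ji}$ likewise. Let $\sd'_{ij}$ be a copy of the dyad $\sd_{ij}$, independent of everything else. Denote by $F'_{ij},F'_{ji}$ the forces computed from $\sd'_{ij}$ along the same trajectories. Denote the sizes of the two dyads by $\rho,\rho'$, and by $\E'$ the expectation over $\sd'_{ij}$ alone. Put
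\[
R^0=\int_0^\cdot\big(F_{ij}\cdot dB_i+F_{ji}\cdot dB_j\big),\qquad
R'=\int_0^\cdot\big(F'_{ij}\cdot dB_i+F'_{ji}\cdot dB_j\big),\qquad R=R'-R^0,
\]
and let $\cE^R$ be the stochastic exponential of $R$.

With respect to the product of the law of the dyads and $\bigotimes_l\W_{\lambda_l}$, the system has on $[0,t]$ the density
\[
\exp\sum_l\Big(\int_0^tH_l\cdot dW_l-\frac12\int_0^t|H_l|^2du\Big).
\]
Replacing $\sd_{ij}$ by $\sd'_{ij}$ multiplies this density by $\cE^R_t$. Under the product measure the two dyads can be exchanged. With the symmetric cut-off $\chi=\mathbf 1\{\rho\le1,\rho'\le1\}$ we therefore get
\[
\E[\chi F_{ij}(s)|\cF_t]=\E[\chi F'_{ij}(s)\,\cE^R_t|\cF_t].
\]
It follows that
\begin{equation}\label{expand}
\E[F_{ij}(s)|\cF_t]=\E\big[F'_{ij}(s)(1+R'_t)\big|\cF_t\big]+\E[r_{ij}|\cF_t],
\end{equation}
where
\[
r_{ij}=\E'\Big[\chi F'_{ij}(s)\big(\cE^R_t-1-R_t\big)+(1-\chi)\big(F_{ij}(s)-F'_{ij}(s)(1+R_t)\big)\Big]-\E'[F'_{ij}(s)]\,R^0_t .
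\]
Integrating over $\sd'_{ij}$ and using \eqref{netgr}, we see that the first term on the right of \eqref{expand} is the $j$-th summand of \eqref{netfilter}. Hence $r_i(s)=\E[\sum_jr_{ij}|\cF_t]$.

Let $\|\cdot\|$ be the $L^2$ norm conditional on all the dyads and their copies. Then $\|R^0_t\|\le C\rho$ and $\|R_t\|\le C(\rho+\rho')$. On $\{\chi=1\}$ the identity $\cE^R-1-R=\int(\cE^R-1)dR$ gives $\|\cE^R_t-1-R_t\|\le C(\rho+\rho')^2$. Also $|\E'F'_{ij}|\le C\beta_{ij}$.

Put $\vartheta(\rho)=\min\{\rho,\rho^2\}$. Distinguishing whether $\rho$ and $\rho'$ exceed $1$, we find
\[
\chi\rho'(\rho+\rho')^2+(1-\chi)\big(\rho+\rho'(1+\rho+\rho')\big)\le C\big(\rho'\vartheta(\rho')+\rho'\vartheta(\rho)+\rho\,\vartheta(\rho')+\rho\mathbf 1_{\rho>1}\big).
\]
By Minkowski's inequality,
\[
\|r_{ij}\|\le C\Big(\E[\rho_{ij}\vartheta(\rho_{ij})]+\vartheta(\rho_{ij})\,\E\rho_{ij}+\rho_{ij}\,\E\vartheta(\rho_{ij})+\beta_{ij}\rho_{ij}+\rho_{ij}\mathbf 1_{\rho_{ij}>1}\Big).
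\]
We sum over $j$, square, and average over the dyads. By the Cauchy--Schwarz inequality and (A3), each of the first four terms contributes at most $CM\sum_j(\beta_{ij}^2+\E\vartheta(\rho_{ij})^2)$. By independence of the dyads, the last one contributes at most a constant times
\[
\sum_j\E[\rho_{ij}^2;\rho_{ij}>1]+\Big(\sum_j\E[\rho_{ij};\rho_{ij}>1]\Big)^2\le(1+M)\sum_j\E\vartheta(\rho_{ij})^2 .
\]
Since $\vartheta(\rho)^2=\min\{\rho^2,\rho^4\}$, summation over $i$ completes the proof.
\end{proof}

The second lemma is a law of large numbers on an arbitrary weighted graph, with an error linear in the entropy. Its proof uses the chain rule in the manner of Marton \cite{Marton}.

\begin{lemma}\label{lln}
Let $(X_1,\dots,X_N)$ have law $\mathbf P$ on a product of Polish spaces, and let $\mathsf h=\Ent(\mathbf P|\bigotimes_iP_i)<\infty$. Let $c_{ij}=c_{ji}\ge0$ satisfy $\sum_jc_{ij}\le M$. Let $g_{ij}$, $i\ne j$, be Borel functions of two variables such that either
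\begin{enumerate}[\rm(i)]
\item $\|g_{ij}(\gamma,\cdot)\|_{*,P_j}\le c_{ij}$ for all $i,j,\gamma$, or
\item $\|g_{ij}(\cdot,x)\|_{*,P_i}\le c_{ij}$ for all $i,j,x$.
\end{enumerate}
Then
\[
\sum_i\E\Big|\sum_{j\ne i}\Big(g_{ij}(X_i,X_j)-\int g_{ij}(X_i,x)P_j(dx)\Big)\Big|^2\le C\Big(\mathsf h+\sum_{i\ne j}c_{ij}^2\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the $g_{ij}$ are real. Split the inner sum into $j>i$ and $j<i$. Reversing the order of the indices exchanges the two parts. It therefore suffices to treat $j>i$ in case (i) and $j<i$ in case (ii).

Let $\mu_j$ be the conditional law of $X_j$ given $X_1,\dots,X_{j-1}$, and let $h_j=\Ent(\mu_j|P_j)$. The chain rule gives $\sum_j\E h_j=\mathsf h$. We shall use that
\begin{equation}\label{schur}
\sum_i\Big(\sum_jc_{ij}\sqrt{h_j}\Big)^2\le M^2\sum_jh_j .
\end{equation}

\emph{Case} (i). Write the summand as
\[
\Big(g_{ij}(X_i,X_j)-\int g_{ij}(X_i,x)\mu_j(dx)\Big)+\int g_{ij}(X_i,x)(\mu_j-P_j)(dx).
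\]
For fixed $i$ and $j>i$, the first terms are martingale differences. By \eqref{DV} their variances are at most $c_{ij}^2(\E h_j+\log2)$, and the second terms are bounded by $Cc_{ij}\sqrt{h_j}$. We conclude from \eqref{schur} and $\sum_ic_{ij}^2\le M^2$.

\emph{Case} (ii). Consider the random function
\[
S_i(\gamma)=\sum_{j<i}\Big(g_{ij}(\gamma,X_j)-\int g_{ij}(\gamma,x)P_j(dx)\Big).
\]
It depends only on $X_1,\dots,X_{i-1}$, and $\|S_i\|_{*,P_i}\le2M$. Apply \eqref{DV} to $S_i^2/(8M^2)$. Using $\log z\le z-1$ and $e^z-1\le ze^z$, we obtain
\[
\int S_i^2\,d\mu_i\le8M^2h_i+\int S_i^2e^{S_i^2/(8M^2)}dP_i\le8M^2h_i+\sqrt2\,\|S_i\|_{L^4(P_i)}^2 .
\]
The map $x\mapsto g_{ij}(\cdot,x)$ takes values in the ball of radius $Cc_{ij}$ in $L^4(P_i)$. We decompose each summand of $S_i$ as in case (i), now as an element of $L^4(P_i)$. By Pinsker's inequality the second terms have norm at most $Cc_{ij}\sqrt{h_j}$. The first terms $d_j$ are martingale differences of norm at most $Cc_{ij}$. The second derivative of $\|\cdot\|_{L^4}^2$ in a direction $d$ is at most $6\|d\|_{L^4}^2$, so
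\[
\E\Big\|\sum_jd_j\Big\|_{L^4}^2\le3\sum_j\E\|d_j\|_{L^4}^2\le C\sum_jc_{ij}^2 .
\]
Summing over $i$ and using \eqref{schur} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Let $\mathsf h(t)=\Ent_t(\Law(X_1,\dots,X_N)|\bigotimes_iP_i)$. Denote by $\bar H_i^t$ and $I_i^t$ the functions of Lemma \ref{one} for the solution with label $i$, and put
\[
\Delta_i^t(s)=\hat H_i^t(s)-\bar H_i^t(s)(X_i).
\]
For fixed $N$ the forces $H_i$ are square integrable. Hence, by \eqref{apriori}, $\E|\Delta_i^t(s)|^2$ is bounded in $s$ and $t$. So \eqref{innov} applies, $\mathsf h$ is bounded, and
\begin{equation}\label{hder}
\mathsf h(t)=\frac12\int_0^t\sum_i\E|\Delta_i^s(s)|^2ds .
\end{equation}

Fix $t$ and drop it from the notation. Let $I_i(\omega,\gamma,x)$ be the value of $I_i^t[\vf(\omega,\cdot,x)]$ at the path $\gamma$. For $s\le t$ define
\begin{align*}
g^{1,s}_{ij}(\gamma,x)&=\int\Phi_s(e,\gamma,x)\,m_{ij}(de)+\int\vf_s(\omega,\gamma,x)\,I_j(\check\omega,x,\gamma)\,\nu_{ij}(d\omega),\\
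g^{2,s}_{ij}(\gamma,x)&=\int\vf_s(\omega,\gamma,x)\,I_i(\omega,\gamma,x)\,\nu_{ij}(d\omega),\qquad\qquad g_{ij}^s=g_{ij}^{1,s}+g_{ij}^{2,s}.
\end{align*}

\emph{Step 1: the limit particles.} For fixed $\gamma$, identity \eqref{subg} and the martingale property give
\[
\int\vf_s(\omega,\gamma,x)I_j(\check\omega,x,\gamma)P_j(dx)=\E_j\Big[\vf_s(\omega,\gamma,X')\int_0^s\vf_u(\check\omega,X',\gamma)\cdot dB'_u\Big].
\]
Therefore $\sum_j\int g^{1,s}_{ij}(\gamma,x)P_j(dx)=V_{i,s}(\gamma)+O_{i,s}(\gamma)$. By \eqref{data}, equation \eqref{filter} becomes
\begin{equation}\label{limfilter}
\bar H_i^t(s)(\gamma)=\sum_{j\ne i}\int g^s_{ij}(\gamma,x)P_j(dx).
\end{equation}

\emph{Step 2: the linear system.} Put $J_{ij}(\omega)=\int_0^t\vf_u(\omega,X_i,X_j)\cdot\Delta_i(u)du$. Then
\[
\hat I_{ij}(\omega)=I_i(\omega,X_i,X_j)-J_{ij}(\omega).
\]
Here the stochastic integral with the parameter $x$ may be evaluated at $x=X_j$. Indeed, the law of the system is absolutely continuous with respect to $\bigotimes_l\W_{\lambda_l}$, under which $X_i$ and $X_j$ are independent. Subtracting \eqref{limfilter} from \eqref{netfilter} gives
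\begin{equation}\label{linsys}
\Delta_i(s)+(\mathcal A\Delta)_i(s)=\Lambda_i(s)+r_i(s),\qquad s\le t,
\end{equation}
where
\begin{align*}
(\mathcal A\Delta)_i(s)&=\sum_{j\ne i}\int\vf_s(\omega,X_i,X_j)\big[J_{ij}(\omega)+J_{ji}(\check\omega)\big]\nu_{ij}(d\omega),\\
\Lambda_i(s)&=\sum_{j\ne i}\Big(g^s_{ij}(X_i,X_j)-\int g^s_{ij}(X_i,x)P_j(dx)\Big).
\end{align*}
Since $\nu_{ji}$ is the image of $\nu_{ij}$ under the involution,
\[
\sum_i\int_0^t\Delta_i\cdot(\mathcal A\Delta)_i\,ds=\frac12\sum_{i\ne j}\int\big[J_{ij}(\omega)+J_{ji}(\check\omega)\big]^2\nu_{ij}(d\omega)\ge0 .
\]
Testing \eqref{linsys} with $\Delta$ therefore yields
\[
\sum_i\|\Delta_i\|^2_{L^2(0,t)}\le\sum_i\|\Lambda_i+r_i\|^2_{L^2(0,t)}.
\]
Moreover, $|(\mathcal A\Delta)_i(t)|\le C\sum_j\E[\rho_{ij}^2]\,(\|\Delta_i\|_{L^2(0,t)}+\|\Delta_j\|_{L^2(0,t)})$. We use \eqref{linsys} at $s=t$, together with (A3), and obtain
\begin{equation}\label{endpoint}
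\sum_i\E|\Delta_i^t(t)|^2\le C\sup_{s\le t}\sum_i\E\big(|\Lambda_i(s)|^2+|r_i(s)|^2\big).
\end{equation}

\emph{Step 3: the source.} Let $c_{ij}=\beta_{ij}+\E\rho_{ij}^2$. By \eqref{subg} and the triangle inequality for $\|\cdot\|_*$, the functions $g_{ij}^{1,s}$ satisfy condition (i) of Lemma \ref{lln}, and the functions $g_{ij}^{2,s}$ satisfy condition (ii), both with the constants $Cc_{ij}$. They depend only on the paths on $[0,t]$. Furthermore,
\[
(\E\rho_{ij}^2)^2\le2\E[\rho_{ij}^4;\rho_{ij}\le1]+2M\,\E[\rho_{ij}^2;\rho_{ij}>1],
\]
so $\sum c_{ij}^2\le C\cD$. By Lemmas \ref{resample} and \ref{lln}, the right-hand side of \eqref{endpoint} is at most $C(\mathsf h(t)+\cD)$. Now \eqref{hder} and Gr\"onwall's inequality give $\mathsf h(T)\le C\cD$.
\end{proof}

The estimate is already sharp for the simplest interaction. The proof of the next statement is in the Appendix.

\begin{prop}\label{sharp}
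Let $d=q=1$, $b=0$, $\Phi\equiv1$ and $X_i^0=0$. Let $E$ be a single point, and let $a_{ij}=a_{ji}$ be centered and satisfy {\rm(A2)} and {\rm(A3)}. Denote the left-hand side of \eqref{mainent} by $\mathsf h$. If the $a_{ij}$ are Gaussian, with arbitrary variances, then $\mathsf h\ge c\cD$. For arbitrary laws of the $a_{ij}$, we have $\mathsf h=o(N)$ if and only if $\cD=o(N)$.
\end{prop}

\section{Extended graphons and the mean-field limit}

It remains to solve \eqref{mf}, to treat the weighted observables, and to pass to the limit along a sequence of networks. For the last step we place all networks in one compact extended graphon, on which the solution depends continuously on the label.

\subsection{A compact space of labels}

An extended graphon is called \emph{continuous} if $E$ and $\Xi$ are compact metrizable and $\xi\mapsto(\lambda_\xi,m_\xi,\nu_\xi)$ is weakly continuous. The following construction adapts the iterated degree measures of Greb\'{\i}k and Rocha \cite{GR}, which are related to the universal type space of \cite{MZ}.

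\begin{prop}\label{univ}
Let $E$ and $\cL$ be compact. There is a continuous extended graphon on a space $\Xi$ with the following property. For every network satisfying {\rm(A3)} with $\lambda_i\in\cL$, there is a map $\iota:\{1,\dots,N\}\to\Xi$ such that $\lambda_{\iota(i)}=\lambda_i$ and $m_{\iota(i)},\nu_{\iota(i)}$ are the images of $m_i,\nu_i$ under $\mathrm{id}\times\iota$.
\end{prop}

\begin{proof}
For a compact metrizable $S$, let $\cG(S)$ be the set of triples $(\lambda,m,\nu)$, where $\lambda\in\cL$ and $m,\nu$ are measures on $E\times S$ and $\Omega\times S$ as in Definition \ref{graphon}. This set is compact and metrizable in the weak topology. A continuous map $p:S\to S'$ induces a continuous map $\cG p:\cG(S)\to\cG(S')$ by push-forward.

Let $\Xi_0$ be a point and $\Xi_{k+1}=\cG(\Xi_k)$. Let $p_0:\Xi_1\to\Xi_0$ be constant and $p_{k+1}=\cG p_k$. By induction each $p_k$ has a continuous right inverse, so it is onto. Let $\Xi$ be the projective limit.

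A point $\xi\in\Xi$ specifies a law $\lambda_\xi$ and consistent measures on $E\times\Xi_k$ and $\Omega\times\Xi_k$. Continuous functions that factor through some $\Xi_k$ are uniformly dense, by the Stone--Weierstrass theorem. By the Riesz theorem these measures extend uniquely to measures $m_\xi,\nu_\xi$ on $E\times\Xi$ and $\Omega\times\Xi$, with the same bound on the mass. The same density gives weak continuity in $\xi$.

For a network let $\iota_0$ be constant and $\iota_{k+1}(i)=(\cG\iota_k)(\lambda_i,m_i,\nu_i)$. Then $p_k\circ\iota_{k+1}=\iota_k$. The resulting map $\iota=(\iota_k)_k$ has the stated property, because it has it at every level $k$.
\end{proof}

\subsection{Stability estimates}

Consider two auxiliary problems with the same $\lambda$ and with data $(U,\bn)$ and $(\tilde U,\tilde\bn)$. Objects belonging to the second problem carry a tilde. Let $o_t=\sup_{s\le t,\,\gamma}|U_s(\gamma)-\tilde U_s(\gamma)|$. Let $p_t$ be the total variation of $\bn-\tilde\bn$ when paths are restricted to $[0,t]$.

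\begin{lemma}\label{stab}
For every $\cF_t$-measurable $f$ and every nonanticipative $g$, both bounded by $1$,
\begin{gather}
\Ent_t(P|\tilde P)\le C\int_0^t(p_s^2+o_s^2)\,ds,\label{st1}\\
\Big|\E_Q\Big[f\int_0^tg\cdot dB\Big]-\E_{\tilde Q}\Big[f\int_0^tg\cdot dB\Big]\Big|^2\le Cp_t^2+C\int_0^t(p_s^2+o_s^2)\,ds.\label{st2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Delta(s)$ be the difference of the two functions $\bar H^t(s)$, and write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(0,t)$. Then $\tilde I^t[g]=I^t[g]+\langle g,\Delta\rangle$. Subtracting the two equations \eqref{filter}, we get
\[
\Delta(s)+\int\vf_s^\alpha\,\langle\vf^\alpha,\Delta\rangle\,\tilde\bn(d\alpha)=U_s-\tilde U_s+\int\vf_s^\alpha\,I^t[\vf^\alpha]\,(\bn-\tilde\bn)(d\alpha).
\]
By \eqref{subg}, the right-hand side has $L^2(P)$ norm at most $o_s+Cp_t$. The integral operator on the left is nonnegative. We test with $\Delta$ and then use the equation at $s=t$. This gives
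\[
\E_P\langle\Delta,\Delta\rangle\le Cp_t^2+C\int_0^to_s^2\,ds,\qquad \E_P|\Delta(t)|^2\le C(p_t^2+o_t^2).
\]
The second bound and \eqref{innov} prove \eqref{st1}. By \eqref{subg}, the difference in \eqref{st2} equals
\[
-\E_P\big[f\langle g,\Delta\rangle\big]+\int f\,\tilde I^t[g]\,d(P-\tilde P).
\]
The first term is controlled by the first bound above. The second is at most $C\Ent_t(P|\tilde P)^{1/2}$ in absolute value, by \eqref{DV} and \eqref{subg}.
\end{proof}

\subsection{Solvability of the limiting equation}

\begin{prop}\label{solv}
On every extended graphon, \eqref{mf} has exactly one solution. If the extended graphon and all $\Phi_t$ are continuous, then $\xi\mapsto P_\xi$ is weakly continuous, and $\xi\mapsto\sS_\xi(\Psi)$ is continuous for every bounded continuous $\Psi$.
\end{prop}

\begin{proof}
\emph{Existence and uniqueness.} Let $\mathcal X$ be the set of Borel families $(P_\xi,O_\xi)_{\xi\in\Xi}$, where $P_\xi$ is a law on $\cC$ and $O_\xi$ is nonanticipative with $|O_\xi|\le M\|\Phi\|_\infty^2\sqrt T$. Such a family determines $V_\xi$ by \eqref{V}, and hence the data \eqref{data}. Solving the auxiliary problems gives laws $Q_\xi$. Their first marginals and formula \eqref{O} define a new element $\mathcal T(P,O)$ of $\mathcal X$. Solutions of \eqref{mf} correspond exactly to fixed points of $\mathcal T$.

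For two elements of $\mathcal X$, let $\mathsf p_t$ be the supremum over $\xi$ of the total variation of $P_\xi-\tilde P_\xi$ on $\cF_t$. Let $\mathsf o_t$ be the supremum of $|O_{\xi,s}(\gamma)-\tilde O_{\xi,s}(\gamma)|$ over $\xi$, $\gamma$ and $s\le t$. Denote the same quantities for the images under $\mathcal T$ by $\mathsf p'_t,\mathsf o'_t$. For every label we have $p_t\le M\mathsf p_t$ and $o_t\le\mathsf o_t+C\mathsf p_t$. Lemma \ref{stab} and Pinsker's inequality give
\[
(\mathsf p'_t)^2\le C_1\int_0^t(\mathsf p_s^2+\mathsf o_s^2)ds,\qquad
(\mathsf o'_t)^2\le C_1\mathsf p_t^2+C_1\int_0^t(\mathsf p_s^2+\mathsf o_s^2)ds ,
\]
with some $C_1\ge1$. The space $\mathcal X$ is complete for the metric $\sup_te^{-\beta t/2}(4C_1\mathsf p_t^2+\mathsf o_t^2)^{1/2}$. The map $\mathcal T$ multiplies the square of this metric by at most $\frac14+(4C_1+1)C_1/\beta$. It is therefore a contraction for large $\beta$.

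\emph{Continuity.} Let $\mathcal X_c$ be the set of families in $\mathcal X$ for which $\xi\mapsto P_\xi$ is weakly continuous and $(\xi,\gamma)\mapsto O_{\xi,t}(\gamma)$ is continuous for each $t$. This set is closed and nonempty. Take an element of $\mathcal X_c$, and let $Q_\xi$ be the laws it produces. We claim that, for all bounded continuous $f$ and all $t$, the functions
\begin{equation}\label{cont}
(\xi,\omega,x)\mapsto\E_{Q_\xi}\big[f(\omega,X,x)\big],\qquad
(\xi,\omega,x)\mapsto\E_{Q_\xi}\Big[f(\omega,X,x)\int_0^t\vf_s(\omega,X,x)\cdot dB_s\Big]
\end{equation}
are continuous. They are clearly bounded. Integrating them against the weakly continuous kernels shows that $\mathcal T$ preserves $\mathcal X_c$, so the fixed point lies in $\mathcal X_c$. It also gives the continuity of each term of \eqref{S}.

To prove the claim, let $(\xi_k,\omega_k,x_k)\to(\xi,\omega,x)$. The data \eqref{data} satisfy $\lambda_k\to\lambda$ and $\bn_k\to\bn$ weakly, and $U_{k,t}(\gamma_k)\to U_t(\gamma)$ whenever $\gamma_k\to\gamma$. By Skorokhod's theorem we can choose initial states that converge almost surely. If $\bn\ne0$, we can also choose maps $\alpha_k$ in \eqref{field} that converge almost everywhere. If $\bn=0$, the variances of the Gaussian fields tend to zero.

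Use the same $W$ and $Z$ for all $k$, and work under the measure before the Girsanov transformation. Then $X^k\to X$ almost surely. By dominated convergence, $H^k\to H$ in $L^2$ with respect to time and probability. Thus $\cE^k_T\to\cE_T$ in probability, and also in $L^1$ by Scheff\'e's lemma. The integrals
\[
J^k=\int_0^t\vf_s(\omega_k,X^k,x_k)\cdot\big(dW_s-H^k(s)ds\big)
\]
converge in probability as well, and $\E[\cE_T^k(J^k)^2]\le C$. Truncating $J^k$, we may pass to the limit in both expectations in \eqref{cont}.
\end{proof}

\subsection{Weighted observables}

The total mass $N^{-1}\sum_{i,j}|a_{ij}|$ may diverge, so a weighted observable cannot be estimated term by term. Instead we let the particles record it in an extra coordinate.

\begin{prop}\label{obs}
Part {\rm(c)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Let $\zeta_i$ be functions of one path, centered under $P_i$, with $\|\zeta_i\|_{*,P_i}\le C$. Under $\bigotimes_iP_i$ the sum $N^{-1/2}\sum_i\zeta_i(X_i)$ has sub-Gaussian norm at most $C$. By \eqref{DV} and Theorem \ref{indep},
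\begin{equation}\label{conc}
\E\Big|\frac1N\sum_i\zeta_i(X_i)\Big|^2\le C\,\frac{1+\cD}N .
\end{equation}
This proves the estimate for $f$.

For $\Psi$ we enlarge the system. We extend time to $[0,T+1]$ and give each particle one more coordinate $Y_i$, which starts from $0$ and has its own noise $B_i^Y$. On $[0,T]$ the first $d$ coordinates evolve as before, and $Y_i$ has no drift. On $(T,T+1]$ the first $d$ coordinates have no drift, and $Y_i$ has the constant drift $\sum_j\Psi(e_{ij},X_i,X_j)a_{ij}$, computed from the paths on $[0,T]$. The new system has the form \eqref{sys}. It satisfies (A1)--(A3) with the same $M$ and $\cD$, and
\begin{equation}\label{record}
\frac1N\sum_iY_i(T+1)=\frac1N\sum_{i\ne j}\Psi(e_{ij},X_i,X_j)a_{ij}+\frac1N\sum_iB^Y_i(T+1).
\end{equation}

Consider the solution of the enlarged limiting equation with label $i$. Its first $d$ coordinates solve the original equation on $[0,T]$, so by uniqueness they and their noise have law $Q_i$. We compute the mean drift of $Y$ at a time $s>T$ from \eqref{filter} and \eqref{subg}. Since $\psi$ depends only on the paths on $[0,T]$, the martingale property lets us stop all stochastic integrals at $T$. The term $V$ gives the first line of \eqref{S}. The integral in \eqref{filter} gives the term with $dB$, and $O$ gives the term with $dB'$. Hence $Y(T+1)$ has mean $\sS_i(\Psi)$.

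By Lemma \ref{one}, $Y(T+1)$ has sub-Gaussian norm at most $C$. We apply \eqref{conc} to the enlarged system with $\zeta_i=Y(T+1)-\sS_i(\Psi)$. The last term of \eqref{record} has variance $(T+1)/N$, and the claim follows.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Proposition \ref{solv}. Part (b) is Theorem \ref{indep}, and part (c) is Proposition \ref{obs}.

For (d), take the extended graphon of Proposition \ref{univ} and its solution $(Q_\xi)_{\xi\in\Xi}$. Let $\iota_N$ be the map associated with the network of size $N$. The family $(Q_{\iota_N(i)})_{i\le N}$ solves \eqref{mf} on the extended graphon of that network. By uniqueness, $P_i=P_{\iota_N(i)}$ and $\sS_i=\sS_{\iota_N(i)}$.

Since $\Xi$ is compact, the measures $\pi_N=N^{-1}\sum_i\delta_{\iota_N(i)}$ converge along a subsequence to some $\pi$. By Proposition \ref{solv}, the functions $\xi\mapsto\int f\,dP_\xi$ and $\xi\mapsto\sS_\xi(\Psi)$ are continuous. Their integrals against $\pi_N$ therefore converge to their integrals against $\pi$. Together with (c) and $\cD=o(N)$, this proves (d).
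\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{one}}

Before the change of measure, and given $X$, the vector $G_t(X)$ is centered Gaussian with covariance bounded by $C$. By Jensen's inequality, $\exp(\frac12\int_{s}^{s+\delta}|H|^2du)$ is integrable for a small fixed $\delta$ and all $s$. Hence $\cE$ is a martingale, by Novikov's criterion on successive intervals \cite[Corollary 3.5.14]{KS}.

Write $G_u(X)=Z(f_u)$, where $f_u(v)=|\bn|^{1/2}\vf_u^{\alpha(v)}(X)$, and put $k=\int_0^tf_u\cdot(dW_u-U_u\,du)$. Almost surely $k\in L^2(0,1)$. Expanding $Z$ in the fixed basis and passing to the limit in $L^2$, we obtain
\[
\log\cE_t=\int_0^tU\cdot dW-\frac12\int_0^t|U|^2du+Z(k)-\frac12\int_0^t|Z(f_u)|^2du .
\]
Given $X$, the variables $Z(k)$ and $Z(f_u)$ are jointly Gaussian, and their covariances are integrals against $\bn$. So $Q$ does not depend on the choice of the map $\alpha$. For Borel families of data, the map $\alpha$ and the initial state can be chosen jointly Borel in the parameter. This gives the measurability statement.

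After the change of measure, the conditional law of $Z$ given $\cF_t$ has density proportional to $\exp(Z(k)-\frac12\int_0^t|Z(f_u)|^2du)$ with respect to white noise. It is thus Gaussian, with covariance at most that of white noise. In particular $\bar H^t$ is well defined.

Since $dB=dW-H\,du$, conditioning gives the identity in \eqref{subg}. The martingale $\int g\cdot dB$ has bracket at most $T\|g\|_\infty^2$, so it is sub-Gaussian. The bound in \eqref{subg} follows from Jensen's inequality.

For an $\cF_t$-measurable $h\in L^2(0,1)$, Gaussian integration by parts gives
\[
\E[Z(h)|\cF_t]=\Big\langle h,\ k-\int_0^tf_u\cdot\E[Z(f_u)|\cF_t]\,du\Big\rangle_{L^2(0,1)}
=|\bn|^{1/2}\int_0^1h(v)\,I^t[\vf^{\alpha(v)}]\,dv .
\]
Taking for $h$ the components of $f_s$ proves \eqref{filter}. By \eqref{filter} and \eqref{subg}, $\bar H^t(s)$ has sub-Gaussian norm at most $C$. So has $H(s)$, because $H(s)-\bar H^t(s)$ is conditionally a centered Gaussian vector with bounded covariance.

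Finally, rewrite \eqref{filter} as
\[
\bar H^t(s)+\int\vf_s^\alpha\Big(\int_0^t\vf_u^\alpha\cdot\bar H^t(u)\,du\Big)\bn(d\alpha)=U_s+\int\vf_s^\alpha\Big(\int_0^t\vf_u^\alpha\cdot dW_u\Big)\bn(d\alpha).
\]
The integral operator on the left is nonnegative. Hence the $L^2(0,t)$ norm of $\bar H^t$ is at most that of the right-hand side. Inserting this bound in the equation gives \eqref{apriori}. \qed

\subsection{Proof of Proposition \ref{sharp}: the lower bound}

Let $v_{ij}=\E a_{ij}^2$ and $v_i=\sum_jv_{ij}\le M$. Here $X_i(T)=T\sum_ja_{ij}+B_i(T)$. In the limiting equation $V=O=0$, and $G_i$ is a constant Gaussian drift with variance $v_i$. So under $P_i$ the endpoint has law $\mathcal N(0,T^2v_i+T)$.

The vector $X(T)$ is centered and has the same variances. Its off-diagonal covariances are $T^2v_{ij}$. Let $\Sigma$ be its correlation matrix. Since $\E(\sum_iz_i\sum_ja_{ij})^2=\sum_{i<j}v_{ij}(z_i+z_j)^2\le2\sum_iv_iz_i^2$, the eigenvalues $\sigma_l$ of $\Sigma$ lie in $(0,2]$.

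Among all laws with a given mean and covariance, the Gaussian law has the smallest entropy relative to a Gaussian reference measure. Using $\operatorname{tr}\Sigma=N$, we obtain
\begin{equation}\label{low}
\mathsf h\ge-\frac12\log\det\Sigma=\frac12\sum_l(\sigma_l-1-\log\sigma_l)\ge\frac18\sum_l(\sigma_l-1)^2=\frac18\sum_{i\ne j}\Sigma_{ij}^2\ge c\sum_{i\ne j}v_{ij}^2 .
\end{equation}
For Gaussian couplings $\cD\le12\sum_{i\ne j}v_{ij}^2$, which proves $\mathsf h\ge c\cD$. \qed

\subsection{Proof of Proposition \ref{sharp}: necessity of Lindeberg's condition}

One implication is Theorem \ref{indep}. For the other we follow Feller's classical argument. Let $\phi_{ij}=\E e^{\mathrm ia_{ij}}$. The entropies of the one-particle marginals add up to at most $\mathsf h$. Pinsker's inequality, applied to $e^{\mathrm iX_i(T)/T}$, gives
\[
\sum_i\Big|\prod_j\phi_{ij}-e^{-v_i/2}\Big|\le C\sqrt{N\mathsf h}.
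\]
Since $|\phi_{ij}|\le1$ and $|\phi_{ij}-1|\le v_{ij}/2$, we have $|\prod_j\phi_{ij}-\exp\sum_j(\phi_{ij}-1)|\le\sum_jv_{ij}^2$. On the other hand, $\cos a-1+a^2/2\ge c\min\{a^2,a^4\}$. Hence
\[
\Big|\exp\sum_j(\phi_{ij}-1)\Big|-e^{-v_i/2}\ge e^{-M/2}\sum_j\E\Big[\cos a_{ij}-1+\frac{a_{ij}^2}2\Big]\ge c\sum_j\E\min\{a_{ij}^2,a_{ij}^4\}.
\]
Summing over $i$ and using \eqref{low}, we get $\cD\le C(\sqrt{N\mathsf h}+\mathsf h)$. Thus $\mathsf h=o(N)$ implies $\cD=o(N)$. \qed

\end{document}
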